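\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}
\DeclareMathOperator{\cc}{cc}
\newcommand{\plog}{\mathrm{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vsp}{\vspace{2mm}}

\begin{document}
\title{\textbf{Edge Clique Cover of Triad-free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cc(G)$ be the least number of cliques needed to cover the edges of a graph $G$. Chen et al.\ asked in 2000 whether $\cc(G)\leq n$ for every claw-free graph on $n$ vertices. Javadi and Hajebi proved this for connected graphs with three pairwise nonadjacent vertices. For graphs with independence number two it is a long-standing conjecture, and the best known upper bound is $2n-o(n)$. We show that this upper bound is asymptotically the truth: there are $n$-vertex graphs with independence number two whose edges need $(2-o(1))n$ cliques. Hence the conjecture fails by the largest possible factor, and the maximum clique cover number of an $n$-vertex claw-free graph is $(2-o(1))n$.
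\end{abstract}

\section{Introduction}\label{sec:intro}
All graphs in this paper are finite and simple. A \textit{clique} is a set of pairwise adjacent vertices and a \textit{stable set} is a set of pairwise nonadjacent vertices. We write $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic number of $G$. A graph is \textit{triad-free} if $\alpha(G)\leq 2$, and \textit{claw-free} if it has no induced $K_{1,3}$. Every triad-free graph is claw-free. The \textit{clique cover number} $\cc(G)$ is the minimum size of a family of cliques such that each edge of $G$ has both ends in some member.

Chen, Jacobson, K\'ezdy, Lehel, Scheinerman and Wang \cite{chen} showed that $\cc(G)\leq n$ for $n$-vertex quasi-line graphs, and asked whether this extends to claw-free graphs. Javadi, Maleki and Omoomi \cite{jmo} obtained the bound $O(n^{4/3}\log^{1/3}n)$. Javadi and Hajebi then used the structure theory of Chudnovsky and Seymour to prove the following.

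\begin{thm}{\rm\cite{jh}}\label{thm:jh}
If $G$ is a connected claw-free graph on $n$ vertices and $\alpha(G)\geq 3$, then $\cc(G)\leq n$.
\end{thm}

This reduces the question to triad-free graphs, about which the structure theory says nothing.

\begin{con}{\rm\cite{jh,nsst}}\label{con:main}
Every triad-free graph $G$ on $n$ vertices satisfies $\cc(G)\leq n$.
\end{con}

According to Nguyen, Scott, Seymour and Thomass\'e \cite{nsst}, the conjecture may date from the 1980s. They showed that $\cc(G)$ can be superlinear when $\alpha(G)=3$. For triad-free graphs, Charbit et al.\ \cite{charbit} proved that $\cc(G)\leq 2n-\Omega(\sqrt{n\log n})$ and that the fractional clique cover number is at most $3n/2$. We prove that the constant $2$ cannot be lowered.

\begin{thm}\label{thm:main}
The maximum of $\cc(G)$ over all triad-free graphs $G$ on $n$ vertices is $(2-o(1))n$.
\end{thm}

So Conjecture~\ref{con:main} is false, and it remains false with $cn$ in place of $n$ for any $c<2$. For triad-free graphs, $\cc(G)$ can also exceed its fractional relaxation by a factor of $4/3-o(1)$. Applying Theorems~\ref{thm:jh} and \ref{thm:main} to components determines the asymptotic answer to the problem of Chen et al.

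\begin{cor}
The maximum of $\cc(G)$ over all claw-free graphs $G$ on $n$ vertices is $(2-o(1))n$.
\end{cor}

Our $o(1)$ term decays very slowly, so the second-order term is still open.

\begin{qst}
Is there $c>0$ such that $\cc(G)\leq 2n-n^{1/2+c}$ for all large $n$-vertex triad-free graphs? Does this hold for every $c<1/2$?
\end{qst}

The examples are complements of random triangle-free graphs with a dense layer and a sparse layer. Combining layers of these two kinds is familiar from Ramsey--Tur\'an theory \cite{ss}, and superimposed blow-ups are used in the construction of Hefty, Horn, King and Pfender \cite{hhkp}. The flowers of Section~\ref{sec:flowers} adapt the sunflower and spread arguments of \cite{er,alwz}.

The paper is organised as follows. Section~\ref{sec:outline} contains the upper bound and an outline of the lower bound. Section~\ref{sec:construction} gives the construction, and Sections~\ref{sec:stable} and \ref{sec:probes} establish its properties. Section~\ref{sec:flowers} introduces flowers. In Section~\ref{sec:counting} we show that a small cover leads to one of two situations, and in Section~\ref{sec:end} we rule out both.

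\subsection{Notation and terminology}
We write $[k]=\{1,\ldots,k\}$, and $N_G(v)$ for the neighbourhood of $v$ in $G$. The notation $a\ll b$ means that $b$ is sufficiently large in terms of $a$ and all earlier constants. Asymptotic notation refers to a parameter $m\to\infty$, with all other parameters fixed. By $\plog$ we denote any quantity bounded by a constant power of $\log m$, and \textit{whp} means with probability $1-o(1)$.

Besides Chernoff's bounds, we use McDiarmid's inequality \cite{mcd}: if $f$ is a function of independent variables, and changing the $t$th variable changes $f$ by at most $c_t$, then $\PP(f\leq \EE f-x)\leq\exp(-2x^2/\sum c_t^2)$.

\section{Outline of the proof}\label{sec:outline}
We work in the complement. A \textit{cover} of a graph $H$ is a family of stable sets such that every pair of distinct nonadjacent vertices lies in some member. We shall prove the following.

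\begin{thm}\label{thm:lower}
For every $0<\eps<1/10$ there is an integer $r$ such that, for all large $m$, some triangle-free graph $H$ with at most $(1+\eps)rm$ vertices has no cover of size at most $(2-\eps)rm$.
\end{thm}

\begin{proof}[{\rm\textbf{Proof of Theorem~\ref{thm:main}.}}]
For the lower bound, take $m=\lfloor n/((1+\eps)r)\rfloor$, add isolated vertices to $H$ until it has $n$ vertices, and take the complement. The upper bound is known \cite{charbit}, and here is a short proof. Let $H$ be triangle-free, and let $H'\supseteq H$ be a maximal triangle-free graph on the same vertices. The $2n$ sets $N_{H'}(v)$ and $\{v\}\cup(N_{H'}(v)\setminus N_H(v))$ are stable in $H$. Those of the first kind cover the non-edges of $H'$, and those of the second kind cover the edges of $H'$ outside $H$.
\end{proof}

In this cover each vertex has two sets, one containing its neighbours and one containing the vertex itself. We build $H$ so that nearly every vertex needs both.

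The vertices are divided into classes, indexed by an expander $C$ of large girth, and adjacent classes are joined by dense random bipartite graphs. Each stable set $I$ has a small \textit{core}, which meets all the pairs in $I$ that matter to us. Sparse edges force the bulk of $I$ into the classes adjacent to a single class, its \textit{hub}.

Let $u$ be in the core of $I$. There are two ways to ensure that $I$ does not cover a pair $uv$: we can choose $v$ adjacent to another vertex of $I$, or choose $v$ outside a small region containing the bulk of $I$. The first is a very rare event, and the region depends on $H$ in an arbitrary way. Nevertheless, Lemma~\ref{lem:probe} shows that both can be arranged for many sets at once, at both ends of the pair. For this purpose the sparse edges are built on widely separated scales.

What is left are essentially the sets with hub $i$ that contain a vertex of class $i$, or many sparse neighbours of such a vertex. The inequality $k2^{-k}\leq 1/2$ shows that these sets can serve the whole class only if there are about two of them per vertex. Otherwise we find an uncovered pair, either directly or between two small subgraphs of large chromatic number.

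\section{The construction}\label{sec:construction}
Fix $\eps$ and put $\delta=\eps^{10}$. Choose $Q\gg1/\eps$ and a triangle-free graph $J$ with $\chi(J)=Q$. Choose $Q'\gg|V(J)|$ and a triangle-free graph $Z$ with $\chi(Z)=Q'$, and put $h=|V(Z)|$. The remaining constants satisfy
\[
h\ll K\ll w_0\ll w_1\ll s\ll\Delta<r\ll D\ll A\ll \frac1{\rho_1}\ll d_1\ll\cdots\ll\frac1{\rho_r}\ll d_r\ll\frac1\eta\ll m .
\]
Here $\Delta$ and $r$ are the degree and the order of a regular graph $C$ on $[r]$ with girth at least seven, in which every set of at least $\eps r/4$ vertices spans at least $\eps^2r\Delta/100$ edges. By the expander mixing lemma, the non-bipartite Ramanujan graphs of \cite{lps} provide such graphs with $\Delta$ arbitrarily large. Let $C(j)=N_C(j)$.

\subsection{Classes, cells and blocks}
The vertex set is the disjoint union of \textit{classes} $V_1,\ldots,V_r$, and we identify a class with its index. Each class consists of two \textit{parts} $Y_i$ and $X_i$. We take $|Y_i|=m$, and $X_i$ is the vertex set of $\lfloor \eps m/|V(J)|\rfloor$ disjoint copies of $J$. The \textit{unit} of a vertex $v$ is $\{v\}$ if $v\in Y_i$, and is the copy of $J$ containing $v$ if $v\in X_i$. Put $U_j=\bigcup_{i\in C(j)}V_i$.

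Let $\ell_j=\lfloor m^{j/(20r)}\rfloor$. For each $i\in C(j)$, divide $V_i$ as evenly as possible into $\ell_j$ sets, called \textit{$j$-cells}. Let $E_j$ be a graph whose vertices are the $j$-cells, such that
\begin{itemize}
\item[(E1)] $E_j$ has maximum degree at most $d_j$ and girth $\Omega(\log m)$, and no two cells of the same class are adjacent;
\item[(E2)] there is an edge between any $\rho_j\ell_j$ cells of one class and any $\rho_j\ell_j$ cells of another.
\end{itemize}
Such a graph comes from the deletion method \cite{erdos}. Join cells of different classes independently with probability $d_j/(2\Delta\ell_j)$. Whp there are at least $2\ell_j$ edges between any two collections as in (E2). With probability at least $1/2$, fewer than $\ell_j$ edges meet a vertex of degree above $d_j$ or lie in a short cycle. Delete these edges.

A \textit{placement} is an injective map $\varphi:V(Z)\to C(j)$. A \textit{$j$-block} with this placement is a tuple $(v_z:z\in V(Z))$ with $v_z\in Y_{\varphi(z)}$. Suppose we have a family of $j$-blocks, and sets $L(v)\subseteq U_j$ with $v\in L(v)$. A block $e$ is \textit{$L$-clean} if, for all distinct $v,v'\in e$ and all $a\in L(v)$, $a'\in L(v')$, the $j$-cells of $a,a'$ are distinct and nonadjacent, and no block other than $e$ contains both $a$ and $a'$.

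\begin{lem}\label{lem:blocks}
For every $j$ there is a family of $j$-blocks with the following properties.
\begin{itemize}
\item[\rm(B1)] Every vertex is in at most $D^{1.01}$ blocks, and the vertex--block incidence graph has girth $\Omega(\log m)$.
\item[\rm(B2)] Two distinct vertices in the same block, or in intersecting blocks, lie in cells at distance at least three in $E_j$.
\item[\rm(B3)] For every placement $\varphi$ and all sets $G_z\subseteq Y_{\varphi(z)}$ of size at least $\eps m/32$, at least $D^{0.99}m$ blocks have $v_z\in G_z$ for all $z$.
\item[\rm(B4)] If $|L(v)|\leq D^{1/4}$ for all $v$, and no vertex lies in more than $\log^{100}m$ of the sets $L(v)$, then all but $D^{1/2}m$ blocks are $L$-clean.
\end{itemize}
\end{lem}
\begin{proof}
Choose $Dm$ independent uniformly random blocks for each placement. The expected number of blocks meeting a vertex of degree above $D^{1.01}$ is at most $m/10$. The expected number in a sufficiently short cycle, or in a violation of (B2), is $o(m)$. So with probability at least $1/2$ we obtain (B1) and (B2) by deleting at most $m$ blocks. By Chernoff's bound and a union bound over the $2^{hm}$ choices of sets, whp (B3) holds before the deletion with $(\eps/32)^hDm/2$ blocks. This is enough.

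Since deleting blocks preserves (B4), it suffices to prove it before the deletion. Fix $L$. If the conclusion fails, then a random splitting shows that the blocks can be divided into two groups so that at least $D^{1/2}m/4$ blocks of the second group are unclean on account of their cells or of a block in the first group. Fix the division and expose the first group. The number of pairs $v,v'$ that would make a block unclean in this way is at most $(m^2/\ell_j+m)\,\plog$. Hence each block of the second group is unclean in this way with probability at most $m^{-1/(50r)}$, independently. The failure probability for $L$ is therefore at most $2^{O(m)}m^{-D^{1/2}m/(200r)}$. There are at most $m^{3\Delta D^{1/4}m}$ choices of $L$, so (B4) holds whp.
\end{proof}

Let $B_j$ be the graph on $U_j$ obtained by placing a copy of $Z$ on each $j$-block. It has no edge inside a class, its maximum degree is less than $D^2$, and any two vertices have at most $h$ common neighbours. By the girth conditions, a set of $\plog$ vertices induces a $2$-degenerate subgraph of $E_j$ or a $2h$-degenerate subgraph of $B_j$. Indeed, otherwise a breadth-first search would find $m^{\Omega(1)}$ vertices in the set.

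Let $S_0$ be the union of the graphs $B_j$ and the copies of $J$. As $C$ has girth at least seven, $S_0$ is triangle-free, and $S_0[U_j]$ consists of $B_j$ and copies of $J$.

\subsection{The graph}
Two sets \textit{conflict} if they are adjacent $j$-cells for some $j$, or if they are distinct classes with no common neighbour in $C$.

\begin{lem}\label{lem:sparse}
There is a triangle-free graph $S\supseteq S_0$ of maximum degree at most $\log m$ such that every edge outside $S_0$ joins two conflicting sets, and for all conflicting $T,T'$ there is an edge between any $\eta|T|$ vertices of $T$ and any $\eta|T'|$ vertices of $T'$.
\end{lem}
\begin{proof}
For each conflicting pair $T,T'$, add each edge between them independently with probability $\eta^{-3}/|T|$. This probability is at most $m^{-0.9}$, and all expected degrees are bounded. Whp the maximum degree is at most $\log m$, and there are at most $m^{1/2}$ triangles. By Chernoff's bound and a union bound, whp any two subsets as in the statement are joined by at least $m^{0.9}$ edges. Delete one added edge from each triangle.
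\end{proof}

Fix $S$. Every vertex $v\in V_j$ now chooses two random \textit{keys}, all choices being independent.
\begin{itemize}
\item It marks each $j$-cell with probability $1/(d_j+1)$. The key $\kappa(v)$ consists of the marked cells with no marked neighbour in $E_j$.
\item It marks each vertex of $U_j$ with probability $1/(D^2+1)$. The key $\lambda(v)$ consists of the marked vertices with no marked neighbour in $S_0[U_j]$.
\end{itemize}
Let $ij\in E(C)$, $u\in V_i$ and $v\in V_j$. The pair $uv$ is \textit{linked} if $\kappa(v)$ contains the $j$-cell of $u$ and $\kappa(u)$ contains the $i$-cell of $v$. The graph $H$ is obtained from $S$ by adding every linked pair $uv$ such that $u\in\lambda(v)$, $v\in\lambda(u)$, and $u,v$ have no common neighbour in $S$.

\begin{lem}
The graph $H$ is triangle-free.
\end{lem}
\begin{proof}
A triangle cannot have zero, one or three added edges, by Lemma~\ref{lem:sparse}, the definition of $H$ and the girth of $C$, respectively. Suppose that $uv$ and $u'v$ are added edges, where $v\in V_j$, and that $uu'\in E(S)$. Then $u,u'\in U_j$. So either $uu'\in E(S_0)$, or $u,u'$ lie in adjacent $j$-cells. But $\lambda(v)$ and $\kappa(v)$ are stable, a contradiction.
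\end{proof}

\section{Stable sets}\label{sec:stable}
Let $I$ be a stable set of $H$. A class or cell $T$ is \textit{occupied} if $|I\cap T|\geq\eta|T|$. By Lemma~\ref{lem:sparse}, any two occupied classes have a common neighbour in $C$. If at least two classes are occupied, then by the girth of $C$ there is a unique class adjacent to all of them. We call it the \textit{hub} of $I$.

We say that $I$ is \textit{wide at $j$} if $j$ is the only occupied class, or if $I$ has a hub $k\in C(j)$ and more than $\rho_k\ell_k$ of the $k$-cells of $V_j$ are occupied. Occupied $k$-cells are pairwise nonadjacent, so by (E2), $I$ is wide at no more than one class. A \textit{$k$-trap} is a union of at most $\rho_k\ell_k$ $k$-cells, and a \textit{small trap} is a set of at most $2\eta m$ vertices. The definitions give the following.

\begin{lem}\label{lem:trap}
If $I$ is not wide at $j$, then either $I\cap V_j$ is a small trap, or $I$ has a hub $k\in C(j)$ and $I\cap V_j$ lies in the union of a $k$-trap and a small trap.
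\end{lem}

The next lemma will provide the cores.

\begin{lem}\label{lem:core}
Whp no stable set of $H$ contains $\log^{40}m$ pairwise disjoint linked pairs.
\end{lem}
\begin{proof}
Given so many pairs, the pigeonhole principle gives $\log^9m$ pairs $u_av_a$ between two fixed classes $V_i,V_j$ such that the $j$-cells of the $u_a$ are all equal or all distinct, and likewise for the $i$-cells of the $v_a$. Greedily keep $t=\lceil\log^2m\rceil$ pairs so that distinct cells are at distance at least three, and vertices of different pairs are at distance at least three in $S$.

Now fix any sequence of $t$ pairs with these properties. For $a\neq b$, consider the following event: $u_a\in\lambda(v_b)$ and $v_b\in\lambda(u_a)$; if the cells of the $u$'s are distinct, then that of $u_a$ is in $\kappa(v_b)$; and if the cells of the $v$'s are distinct, then that of $v_b$ is in $\kappa(u_a)$. These events depend on disjoint sets of marks, and each has probability $\Omega(1)$. If the $t$ pairs are linked and one of the events occurs, then $u_av_b\in E(H)$. The probability that none occurs is $e^{-\Omega(t^2)}$, and there are $m^{O(t)}$ sequences.
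\end{proof}

\section{Probes}\label{sec:probes}
Fix two sequences of classes $(i_1,\ldots,i_a)$ and $(j_1,\ldots,j_b)$, with $a,b\leq h$ and repetitions allowed, such that each class of the first is adjacent to each class of the second. A \textit{left probe} consists of
\begin{itemize}
\item distinct vertices $u_1\in V_{i_1},\ldots,u_a\in V_{i_a}$, its \textit{roots};
\item some nonempty \textit{lists}, each with a \textit{target} $t\in[b]$, where a list with target $t$ is a subset of $U_{j_t}$ containing no root;
\item at most $A$ traps.
\end{itemize}
\textit{Right probes} are defined symmetrically. Once a left and a right probe are paired, we regard the target of a list as a root of the opposite probe. As $C$ is triangle-free, no class contains roots or list vertices from both sides. A family of left and right probes is \textit{admissible} if the following conditions hold, together with their mirror images.
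\begin{itemize}
\item[(P1)] For each left probe and each $t\in[b]$, the union of the lists with target $t$ is stable in $S_0$. The $j_t$-cells that meet this union or contain a root form a stable set of $E_{j_t}$. Two vertices of one such list share a $j_t$-cell only if that cell contains a root.
\item[(P2)] For each pairing and each vertex $u$, the targets of the lists containing $u$ form a stable set of $S_0$.
\item[(P3)] The lists $P$ of each probe satisfy $|P|\leq\log^Am$ and $\sum_P|P|^{-A}\leq A$.
\item[(P4)] If some probe has a $k$-trap, then no probe has a root or a list vertex in $V_k$.
\item[(P5)] There are at least $m/A$ left probes. Every vertex is a root of at most $A$ probes and a list vertex of at most $\log^Am$ probes.
\end{itemize}

\begin{lem}\label{lem:probe}
Whp every admissible family contains a left probe and a right probe such that
\begin{itemize}
\item[\rm(i)] every pair of opposite roots is linked and nonadjacent in $H$;
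\item[\rm(ii)] every list contains a neighbour in $H$ of its target;
\item[\rm(iii)] no root lies in a trap of the opposite probe.
\end{itemize}
\end{lem}
\begin{proof}
We expose the keys in $r+1$ stages. At stage $k\leq r$ we expose $\kappa(v)$ for $v\in V_k$, and at stage $r+1$ we expose all keys $\lambda(v)$. For each pair of a left and a right probe we maintain current versions of their lists.

Let $u$ be in a current list with target $v$. At stage $k\leq r$, if $v\in V_k$ then $u$ \textit{requests} that its $k$-cell be in $\kappa(v)$, and if $u\in V_k$ then it requests that the $k$-cell of $v$ be in $\kappa(u)$. At stage $r+1$ it requests $u\in\lambda(v)$ and $v\in\lambda(u)$. It is deleted from the list if one of its requests fails. The pair \textit{passes} stage $k$ if it has passed the earlier stages, every current list $P$ keeps at least $|P|^{1/2}$ vertices, and
\begin{itemize}
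\item for $k\leq r$, the key of each root in $V_k$ contains the $k$-cells of all opposite roots (these also count as requests), and no root lies in a $k$-trap of the opposite probe;
\item for $k=r+1$, no root marks an opposite root.
\end{itemize}
At the start of stage $k$, the current lists of a surviving pair satisfy $\sum|P|^{-2^kA}\leq2A$. Put $d_{r+1}=D^2$.\vsp

(1) \textit{There is $\pi_k\in(0,1]$, depending only on $A,k,d_k$, with the following property. If the family has no $k$-trap, then a pair that has passed the earlier stages passes stage $k$ with conditional probability at least $\pi_k$.}\vsp

The objects requested from any one key form a stable set. For the keys of roots this is (P1), and for the key $\lambda(u)$ of a list vertex it is (P2). For the key $\kappa(u)$ it follows from (E1) if all targets of $u$ are in one class. Otherwise the class of $u$ is the unique common neighbour of their classes. It is then a root class of the probe of $u$, and (P1) for the opposite probe applies.

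Write $d=d_k$ and $\theta=1/(d+1)$, and let $p$ be large in terms of $A,k,d$. Impose the conditions on the roots and all requests from lists of size at most $p$. These are boundedly many conditions, and they are compatible because no list contains a root. So they hold with probability bounded below in terms of $A,k,d$.

Conditional on them, the undetermined marks are independent. By stability, each further request holds with probability at least $\theta(1-\theta)^d\geq\theta/3$. Consider a list $P$ with $|P|>p$. By the last clause of (P1), its vertices make distinct requests, apart from requests already imposed. So the survival of each vertex depends on undetermined marks shared with at most $(d+1)^2$ other vertices of $P$. Applying Chernoff's bound to a subset with independent survival events, we see that $P$ keeps fewer than $|P|^{1/2}$ vertices with probability at most $e^{-c|P|}$, where $c=c(d)>0$. For large $p$ these probabilities sum to at most $1/2$. This proves (1).\vsp

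Put $\sigma_0=A^{-2}$ and $\sigma_k=\pi_k\sigma_{k-1}/2$.\vsp

(2) \textit{Whp, for every admissible family and every $k\leq r+1$, at least $\sigma_km^2$ pairs pass stage $k$.}\vsp

We use induction on $k$, starting from the at least $\sigma_0m^2$ pairs given by (P5). Suppose first that the family has a $k$-trap. By (P4) no requests are made at stage $k$. Each side has at most $2Am$ probes, and a $k$-trap has at most $2\rho_km$ vertices. So at most $8A^3\rho_km^2$ pairs fail, and this is at most $\sigma_{k-1}m^2/2$ by the choice of $\rho_k$.

Now suppose that there is no $k$-trap, and condition on the earlier stages. The number of pairs passing stage $k$ is a function of the marks exposed at that stage, and by (1) its expectation is at least $2\sigma_km^2$. Put $\ell_0=1$ and $\ell_{r+1}=m$, and regard single vertices as cells at stage $r+1$. There are $O(m\ell_k)$ marks. A mark made by $v$ on a cell $T$ affects a pair only if one probe involves $v$ and the other involves a vertex in $T$ or in a cell adjacent to $T$. By (P5), there are at most $(m/\ell_k)\,\plog$ such pairs. By McDiarmid's inequality, fewer than $\sigma_km^2$ pairs pass with probability at most $\exp(-m\ell_k/\plog)$.

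This function of the marks is determined by the roots, the lists, and the $k'$-traps with $k'<k$. By (P3) and (P5), these can be chosen in at most $\exp(m\,\plog+O(m\ell_{k-1}))$ ways. Since $\ell_k/\ell_{k-1}=m^{\Omega(1)}$, a union bound proves (2).\vsp

Finally, at most $8A^3\eta m^2\leq\sigma_{r+1}m^2/2$ pairs have a root in a small trap of the opposite probe. In at most $m\,\plog$ pairs, the two probes involve vertices at distance at most two in $S$. Any other pair that passes all stages satisfies (i)--(iii).
\end{proof}

From now on, $H$ is a fixed graph satisfying Lemmas~\ref{lem:core} and \ref{lem:probe}.

\section{Flowers}\label{sec:flowers}
Fix a class $j$. The \textit{star} of a $j$-cell is the union of the cells adjacent to it in $E_j$. A \textit{kernel} is a $j$-cell, the star of a $j$-cell, or a set $N_{B_j}(p)$. A \textit{$w$-flower} is a set $P\subseteq U_j$ with $w\leq|P|\leq hw^4$ such that every kernel contains either all of $P$ or at most $|P|/w$ of its vertices. If $P\subseteq N_{B_j}(p)$, we call $p$ a \textit{stem} of $P$. A flower with more than $h$ vertices has at most one stem.

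For $v\in R\subseteq U_j$, the \textit{order} of $v$ in $R$ is the largest integer $w$ such that some $w$-flower in $R$ contains $v$. It is at least one, and it cannot decrease when $R$ grows.

\begin{lem}\label{lem:flower}
Let $R\subseteq U_j$ and $t:R\to\mathbb{R}$, and let $w(v)$ be the order of $v$ in $\{u\in R:t(u)\leq t(v)\}$. Then $\sum_{v\in R}w(v)^{-6}\leq30h$.
\end{lem}
\begin{proof}
We first show that any set $P$ of $hw^4$ vertices contains a $w$-flower. While some kernel contains more than $|P|/w$ but not all of the vertices of $P$, replace $P$ by its intersection with that kernel. Two distinct stars meet in at most one cell, so at most two steps use a cell or a star. If there were four steps, two would use distinct sets $N_{B_j}(p)$, leaving at most $h$ vertices. But four steps leave more than $h$ vertices. So the process stops after at most three steps, at a $w$-flower.

Hence fewer than $h(w+1)^4$ vertices have $w(v)=w$. Otherwise they would include a $(w+1)$-flower, whose member with largest $t(v)$ would have $w(v)>w$. The sum is therefore at most $16h\sum_w w^{-2}\leq30h$.
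\end{proof}

\section{Consequences of a small cover}\label{sec:counting}
Suppose, for a contradiction, that $\mathscr{C}$ is a cover of $H$ with $|\mathscr{C}|\leq(2-\eps)rm$. For each $I\in\mathscr{C}$, take the union of a maximal family of disjoint linked pairs in $I$. By Lemma~\ref{lem:core}, it has at most $2\log^{40}m$ vertices. A vertex is \textit{heavy} if it lies in more than $\log^{41}m$ of these unions, so there are $o(m)$ heavy vertices. Deleting the heavy vertices from the union leaves the \textit{core} $I^\circ$ of $I$. Every linked pair of non-heavy vertices in $I$ meets $I^\circ$. We say that $I$ is a set \textit{at} $v$ if $v\in I^\circ$.

\subsection{Random choices}
Declare each vertex of each $Y_i$ \textit{active} with probability $1/2$, and declare one uniformly random vertex of each copy of $J$ active. For each class $j$, choose $\xi=\xi_j$ with density $1/(s\xi)$ on $[e^{-2s},e^{-s}]$, and put each member of $C(j)$ into a set $\Gamma_j$ with probability $\xi$. All these choices are independent. Let $W_j$ be the set of active vertices in the classes of $\Gamma_j$.

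For $i\in C(j)$, let $\PP_{ij}$ be the same distribution, except that $i$ is always put into $\Gamma_j$. Then, for every random variable $f$,
\begin{equation}\label{eq:bias}
\EE_{ij}f=\EE\big[\xi_j^{-1}\mathbf{1}_{i\in\Gamma_j}f\big].
\end{equation}

The following definitions refer to an ordered edge $(i,j)$ with $i\in\Gamma_j$, and depend only on $\Gamma_j$ and the active vertices of $U_j$. A set $I\in\mathscr{C}$ is
\begin{itemize}
\item \textit{native} if its hub is $i$;
\item a \textit{guest} if it is not native, and either its hub is in $\Gamma_j$ or it is wide at $j$;
\item \textit{foreign} otherwise.
\end{itemize}
Let $I$ be a set at $v\in V_i$. The \textit{mates} of $v$ in $I$ are the active vertices of $I^\circ$ in the part of $v$ but outside its unit. Let $M(I,v)$ be the set of mates. If $I$ is native or foreign, let $w(I,v)$ be the order of $v$ in $\{v\}\cup M(I,v)$. If $I$ is a guest, let $w(I,v)$ be the order of $v$ in the set consisting of $v$ and the vertices of $I^\circ\cap W_j$ outside its unit.

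We say that $v$ is \textit{tame for $j$} if it is not heavy and, summing over the sets at $v$,
\[
\sum_{\text{native}}w(I,v)^{-6}\leq K,\qquad \sum_{\text{guest}}w(I,v)^{-6}\leq w_1^{-6},\qquad\sum_{\text{foreign}}w(I,v)^{-6}\leq D .
\]
Summing over the native sets at $v$, we also put
\[
\phi_q(v)=\sum_{\text{native}}\min\{1,\,qe^{-|M(I,v)|/q}\}.
\]

A vertex $p$ is a \textit{centre} of $I$ if, for some $k\in\Gamma_j$, it has at least $D^{1/20}$ active $B_j$-neighbours in $I^\circ\cap Y_k$. As $I$ is stable, its centres lie outside $I$. We call $I$ \textit{saturated} if all its centres lie in $W_j$. If $I$ is not saturated, fix a centre outside $W_j$ and $\lceil D^{1/20}\rceil$ of its $B_j$-neighbours in $I^\circ\cap W_j$. These form the \textit{reserve} of $I$. By (B2), a reserve has at most one vertex in each cell or star. It is therefore a $w$-flower with $w=\lfloor D^{1/20}/h\rfloor$, and its stem is that centre.

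\begin{lem}\label{lem:average}
There are integers $3\leq q\leq Q$ and $3\leq q'\leq Q'$ such that the following hold. Choose a uniformly random ordered edge $(i,j)$, an outcome of $\PP_{ij}$, and uniformly random vertices $y\in Y_i$ and $x\in X_i$.
\begin{itemize}
\item[\rm(i)] Each of $x,y$ fails to be tame with probability at most $\delta/h^2$.
\item[\rm(ii)] $\EE\phi_q(y)\leq\delta q/4$ and $\EE\phi_{q'}(x)\leq\delta q'/(4|V(J)|)$.
\item[\rm(iii)] With probability at least $1-\delta/2$, the vertex $y$ is a centre of no saturated guest and of at most $K$ saturated native sets.
\end{itemize}
\end{lem}
\begin{proof}
(i) A vertex $v$ is active with probability at least $1/h$, independently of everything outside its unit. Apply Lemma~\ref{lem:flower}, with $t$ constant, to the active vertices of $I^\circ$ in one part. It shows that the expected inverse sixth powers of the orders defined through mates sum to at most $30h^2$ over that part. Parts have at least $\eps m/2$ vertices. So the native and foreign sums have expectations at most $120h^2/\eps$ and $120h^2r/\eps$.

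For guests, fix $I$ and $j$. For $v\in I^\circ\cap V_i$ with $i\in C(j)$, let $f_v(\xi)$ be the expectation under $\PP_{ij}$, given $\xi$, of the inverse sixth power of the order of $v$ defined as for a guest. Give the classes in $C(j)$ independent uniform times in $[0,1]$, and apply Lemma~\ref{lem:flower} to the active vertices of $I^\circ\cap U_j$ with these times. Taking expectations gives
\[
\sum_v\int_0^1f_v(\xi)\,d\xi\leq30h^2 .
\]
If $I$ is wide at $j$, its total contribution is at most $\sum_v\EE f_v(\xi)\leq30h^2e^{2s}$. Otherwise $I$ can be a guest only if its hub is in $C(j)\setminus\{i\}$. Given $\xi$, it is then a guest with probability $\xi$, and conditioning on this can only increase the order. So its contribution is at most $\sum_v\EE[\xi f_v(\xi)]\leq30h^2/s$. The first case occurs for at most one $j$, and the second for at most $\Delta$. Thus the guest sum has expectation at most $120h^2\eps^{-1}(1/s+e^{2s}/\Delta)$. Markov's inequality now gives (i).

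(ii) Let $g_q(k)=k\min\{1,qe^{-(k-1)/q}\}$. The sum $\sum_{q\geq3}g_q(k)/(q^2\log q)$ is bounded by an absolute constant. Indeed, for large $k$, the terms with $q\geq k/(6\log k)$ contribute $O(1)$, and each other term is at most $k^{-2}$.

If $I^\circ$ has $k$ active vertices in a part of its hub, then $I$ contributes $g_q(k)$ to the sum of $\phi_q$ over the active vertices of that part. Hence $\sum_q\EE\phi_q(y)/(q^2\log q)$ is at most an absolute constant. The same sum for $x$ is at most an absolute constant times $|V(J)|/\eps$. Since $\sum1/(q\log q)$ diverges, (ii) follows from the choices of $Q$ and $Q'$.

(iii) Fix $I$ and $j$. The centres are determined by $\Gamma_j$ and the active vertices of $I$. Given these, if there are $b$ centres, they are all active with probability $2^{-b}$, and $b2^{-b}\leq1/2$. Thus $y$ is on average a centre of at most one saturated native set. By \eqref{eq:bias}, if $I$ is wide at $j$, then the expected number of its centres in $Y_i$ when it is a saturated guest, summed over $i\in C(j)$, is at most $e^{2s}$.

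Suppose instead that $I$ has hub $k\in C(j)$. Condition on $\xi$, on the active vertices of $I$, and on $k\in\Gamma_j$. Consider the classes whose membership in $\Gamma_j$ would create a centre outside $Y_k$, and fix one such centre for each. Reveal these classes in turn until one is found in $\Gamma_j$. Its chosen centre lies in a different class, which is in $\Gamma_j$ with conditional probability at most $\xi$. So with probability at least $1-\xi$, either there is no centre outside $Y_k$, or $I$ is not saturated. By \eqref{eq:bias}, the corresponding sum is at most $\EE[\xi^{-1}\cdot\xi\cdot\xi]\leq e^{-s}$.

Hence $y$ is on average a centre of at most $2(e^{-s}+e^{2s}/\Delta)$ saturated guests. Markov's inequality proves (iii).
\end{proof}

Fix $q$ and $q'$. A vertex $y\in Y_i$ is \textit{regular} if it is tame, $\phi_q(y)\leq q/4$, and it has the property in (iii). In the setting of Lemma~\ref{lem:average}, $y$ fails to be regular with probability at most $2\delta$.

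\subsection{Where the constant two comes from}
The \textit{literals} of a native set $I$ are the vertices of $I^\circ\cap Y_i$ and the centres of $I$ in $Y_i$. We call $I$ \textit{alive} if all literals of the first kind are inactive and all those of the second kind are active. A vertex of $Y_i$ is \textit{open for $j$} if it is regular and is not a literal of any alive native set.

\begin{lem}\label{lem:cases}
There is an outcome of the random choices in which one of the following holds.
\begin{itemize}
\item[\rm(a)] For some edge $ij$ with $i\in\Gamma_j$ and $j\in\Gamma_i$, there are at least $\eps m/16$ inactive vertices in $Y_i$ that are open for $j$, and at least $\eps m/16$ inactive vertices in $Y_j$ that are open for $i$.
\item[\rm(b)] There are a class $j$ and distinct $i_1,\ldots,i_h\in\Gamma_j$, with $j\in\Gamma_{i_t}$ for all $t$, such that each $Y_{i_t}$ has at least $\eps m/32$ active vertices open for $j$. Moreover, in at least half of the copies of $J$ in $X_j$, all vertices are tame for every $i_t$ and their values $\phi_{q'}$ sum to at most $q'/4$.
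\end{itemize}
\end{lem}
\begin{proof}
A class is \textit{poor} if it is the hub of at most $(2-\eps/2)m$ members of $\mathscr{C}$. At least $\eps r/4$ classes are poor.

Since $B_j$ has no edge inside $Y_i$, the literals of a native set do not depend on which vertices of $Y_i$ are active. A set with $b$ literals is thus alive with probability $2^{-b}$, and $b2^{-b}\leq1/2$. So if $i$ is poor, a random vertex of $Y_i$ is a literal of an alive native set with $\PP_{ij}$-probability at most $1-\eps/4$.

Call an ordered edge $(i,j)$ \textit{usable} if
\begin{itemize}
\item under $\PP_{ij}$, a random vertex of $Y_i$ is regular with probability at least $1-\eps/8$;
\item under $\PP_{ji}$, a random copy of $J$ in $X_j$ has all its vertices tame for $i$ with probability at least $1-1/(4h)$;
\item the sum of $\phi_{q'}$ over a random copy of $J$ in $X_j$ is at most $q'/4$ with probability at least $3/4$.
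\end{itemize}
By Lemma~\ref{lem:average} and Markov's inequality, the proportion of unusable ordered edges is at most $24\delta/\eps<\eps^2/200$. By the choice of $C$, at least $\eps^2r\Delta/200$ edges join two poor classes and are usable in both directions. In each direction $(i,j)$ of such an edge, a random vertex of $Y_i$ is open with probability at least $\eps/8$.

Suppose that for one of these edges, in both directions, a random vertex is open and inactive with probability at least $\eps/16$. The two directions depend on disjoint sets of random choices, so (a) holds.

Otherwise, there are a class $j$ and a set $\Lambda\subseteq C(j)$ with $|\Lambda|\geq\eps^2\Delta/200$ such that, for all $i\in\Lambda$, the edge $(i,j)$ is usable and $\EE_{ij}g_i\geq\eps/16$. Here $g_i$ is the proportion of vertices of $Y_i$ that are open and active. By \eqref{eq:bias},
\[
\EE\Big[\xi_j^{-1}\sum_{i\in\Lambda\cap\Gamma_j}g_i\Big]\geq\frac{\eps|\Lambda|}{16}>he^{2s}+\frac{\eps|\Lambda|}{32}.
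\]
So in some outcome, $h$ classes $i_1,\ldots,i_h\in\Lambda\cap\Gamma_j$ have $g_{i_t}\geq\eps/32$. Keep $\Gamma_j$ and the active vertices of $U_j$. Make the other choices afresh, putting $j$ into every $\Gamma_{i_t}$. The sets $U_{i_t}$ are disjoint from $U_j$, so by usability a random copy of $J$ in $X_j$ has the required properties with probability at least $1/2$. This gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:end}
Fix an outcome as in Lemma~\ref{lem:cases}. In each case we build an admissible family of probes and obtain a pair that $\mathscr{C}$ does not cover.

\subsection{Preparing the lists}
Let $v\in V_i$ be tame for $j$. We divide the sets $I$ at $v$ into three kinds.
\begin{itemize}
\item $I$ is \textit{short} if it is native and $w(I,v)<w_0$. Its \textit{short list} consists of the first $\min\{w_0,|M(I,v)|\}$ mates, in a fixed ordering of $V(H)$. There are at most $Kw_0^6$ short sets.
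\item $I$ is \textit{trapped} if it is foreign and $w(I,v)\leq D^2$. By Lemma~\ref{lem:trap}, $I\cap V_j$ is covered by a small trap and possibly a $k$-trap with $k\in C(j)\setminus\Gamma_j$. These are the \textit{traps of $v$}. There are at most $D^{13}$ trapped sets.
\item $I$ is \textit{long} otherwise. We fix a $w(I,v)$-flower containing $v$ that witnesses the order, and call it a \textit{flower of $v$}, of order $w(I,v)$.
\end{itemize}
By tameness, the flowers of $v$ have orders $w\geq w_0$ with $\sum w^{-7}\leq(K+1)/w_0+1/D$. Those of order less than $w_1$ come from native sets, and so lie in the part of $v$. Note also that no two active vertices are adjacent in a copy of $J$. Hence a subset of $W_j$ is stable in $S_0$ whenever it is stable in $B_j$.

\begin{lem}\label{lem:select}
Let $R$ be a set of at most $h$ vertices that are tame for $j$, and let $R\subseteq F\subseteq R\cup W_j$ with $|F|\leq w_1/10$. Suppose that the set $\mathcal{T}$ of $j$-cells meeting $F$ is stable. Let $\mathscr{P}$ consist of some flowers of vertices of $R$ and at most $D^{14}$ reserves, none having its stem in $R$, and write $w(P)$ for the order of $P\in\mathscr{P}$. Assume also that
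\begin{itemize}
\item[$(*)$] if $P\in\mathscr{P}$ is a flower of $v$ with $w(P)<w_1$, then no vertex of $P\setminus\{v\}$ is in $R$, has a $B_j$-neighbour in $F$, or lies in a cell adjacent to a member of $\mathcal{T}$.
\end{itemize}
Then there are sets $P^*\subseteq (P\cap W_j)\setminus R$, for $P\in\mathscr{P}$, such that
\begin{itemize}
\item[\rm(i)] their union is stable in $B_j$, and the cells meeting this union or $F$ form a stable set of $E_j$;
\item[\rm(ii)] two vertices of one $P^*$ share a cell only if that cell meets $R$;
\item[\rm(iii)] no vertex of $F$ other than the stem of $P$ has a $B_j$-neighbour in $P^*$, and $P^*\cap F=\emptyset$ if $w(P)\geq w_1$;
\item[\rm(iv)] if the vertices are coloured independently and uniformly with at most $h$ colours, then with probability at least $1-4^{-h}$, every $P^*$ has at least $\sqrt{w(P)}$ vertices of each colour.
\end{itemize}
\end{lem}
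\begin{proof}
The bounds above give $\sum_{P\in\mathscr{P}}e^{-\sqrt{w(P)}}\leq4^{-h}$.

If $P$ is a flower of $v$ with $w(P)<w_1$, let $P'=P\setminus\{v\}$. Otherwise, obtain $P'$ from $P$ by deleting the vertices of $F$, the stars of the cells in $\mathcal{T}$, and the $B_j$-neighbours of the vertices of $F$ other than the stem of $P$. None of these stars contains $P$, since $\mathcal{T}$ is stable and $P$ either meets $R$ or is a reserve. So at most $3|F||P|/w_1$ vertices are deleted. In both cases $|P'|\geq|P|/2$.

Let $U$ be the union of the sets $P'$. It has $\plog$ vertices and meets no cell adjacent to $\mathcal{T}$. It contains no stem of a member of $\mathscr{P}$, because such a stem is a $B_j$-neighbour of a vertex of $R$ or lies outside $W_j$.

Orient $B_j[U]$ with out-degrees at most $2h$. Orient the subgraph of $E_j$ induced on the cells outside $\mathcal{T}$ that meet $U$ with out-degrees at most two. Flag each of these vertices and cells independently with probability $1/2$, and call it \textit{chosen} if it is flagged and none of its out-neighbours is. Let $\Sigma$ be the set of chosen vertices whose cell is chosen or belongs to $\mathcal{T}$. Then $\Sigma$ satisfies (i).

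Each vertex of $U$ is in $\Sigma$ with probability at least $2^{-2h-4}$, and this event depends on at most $2h+4$ flags. No kernel associated with a flag contains a member of $\mathscr{P}$. For vertex flags, this is because $U$ contains no stem. For cell flags, a cell containing $P$ is in $\mathcal{T}$, and a cell whose star contains $P$ is adjacent to $\mathcal{T}$. Thus each flag influences at most $2|P|/w(P)$ vertices of $P'$. By McDiarmid's inequality, there is $c=c(h)>0$ such that
\[
\PP\big(|\Sigma\cap P'|<c|P|\big)\leq e^{-cw(P)}\leq e^{-\sqrt{w(P)}}.
\]
Fix an outcome with $|\Sigma\cap P'|\geq c|P|$ for all $P$.

If $P$ lies in one cell, which then meets $R$, let $P^*=\Sigma\cap P'$. Otherwise, let $P^*$ contain one vertex of $\Sigma\cap P'$ from each cell that this set meets. In both cases $|P^*|\geq cw(P)$, and (i)--(iii) hold. By Chernoff's bound, $P^*$ has fewer than $\sqrt{w(P)}$ vertices of some colour with probability at most $e^{-\sqrt{w(P)}}$. This gives (iv).
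\end{proof}

In all the probes below, each list lies in the core of a set at a root. So a vertex is a list vertex of $O(\log^{81}m)$ probes, as (P5) requires. Each list either is one of boundedly many singletons, or is a colour class of some $P^*$ with at least $\sqrt{w(P)}$ vertices. Together with tameness and $A\gg D$, this gives (P3). The traps of a probe are the traps of its roots.

We shall use Lemma~\ref{lem:probe} as follows. Let $u,v$ be opposite roots of the two probes that it provides. They are linked, nonadjacent and not heavy. So some $I\in\mathscr{C}$ contains both, and $I$ is a set at one of them, say $u$. By Lemma~\ref{lem:probe}(ii) and (iii),
\begin{equation}\label{eq:use}
\text{$I$ is not trapped at $u$, and $I$ contains no list with target $v$.}
\end{equation}

\subsection{The inactive case}
\begin{lem}\label{lem:a}
Case {\rm(a)} of Lemma~\ref{lem:cases} is impossible.
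\end{lem}
\begin{proof}
Let $y\in Y_i$ be inactive and open for $j$, and let $I$ be a short set at $y$ whose short list is empty. Then all vertices of $I^\circ\cap Y_i$ are inactive. Since $y$ is a literal of $I$, the set $I$ is not alive. So it has an inactive centre, and hence a reserve. The stem of this reserve is not $y$, because $y\in I$.

Apply Lemma~\ref{lem:select} with $R=\{y\}$, with $F$ consisting of $y$ and its short lists, and with $\mathscr{P}$ consisting of the flowers of $y$ and these reserves. The hypotheses hold, since $F$ and the flowers of order less than $w_1$ lie in one class. Form a left probe with root $y$. Its lists are the sets $P^*$, and one singleton from each nonempty short list. No vertex of $F\setminus R$ is a stem of a member of $\mathscr{P}$, since it is active and in the class of $y$. So (P1) follows from Lemma~\ref{lem:select}. Every set at $y$ is trapped or contains a list.

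Form right probes in the same way from the inactive open vertices of $Y_j$. Condition (P2) is trivial. The roots and lists lie in the classes of $\Gamma_i\cup\Gamma_j$, and $C(i)\cap C(j)=\emptyset$, so (P4) holds. The family is admissible, and \eqref{eq:use} gives a contradiction.
\end{proof}

\subsection{The active case}
\begin{lem}\label{lem:b}
Case {\rm(b)} of Lemma~\ref{lem:cases} is impossible.
\end{lem}
\begin{proof}
Identify $V(Z)$ with $[h]$, and use the placement $t\mapsto i_t$. Fix induced subgraphs $Z'\subseteq Z$ and $J'\subseteq J$ with $\chi(Z')=q'$ and $\chi(J')=q$, and proper colourings of them with $q'$ and $q$ colours. The roots of a left probe will be the copy of $Z'$ in a $j$-block, and the roots of a right probe will be the copy of $J'$ in a copy of $J$ in $X_j$. In each probe, list vertices will be coloured, and a list will have the colour of its target. This ensures (P2). A short set is \textit{loose} if some colour is missing from its short list.\vsp

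(1) \textit{Each copy of $J$ provided by {\rm(b)} supports a right probe, satisfying {\rm(P1)}, with fewer than $q'$ loose sets in total. For each root $x$ and each $t\in V(Z')$, every other set at $x$ is trapped with respect to $i_t$ or contains a list with target $t$.}\vsp

For each $t$, apply Lemma~\ref{lem:select} to the class $i_t$. Take $R$ to be the roots, $F$ to be the roots and their short lists, and $\mathscr{P}$ to be their flowers. The hypotheses hold, since $F$ and the flowers of order less than $w_1$ lie in $X_j$, and mates lie outside the copy.

Colour all vertices at random with $q'$ colours, using one colouring for all $t$. A short list of size $b$ misses a colour with probability at most $q'e^{-b/q'}$. So the expected number of sets that are loose for some root and some $t$ is at most
\[
q'/4+h^2Kw_0^6q'e^{-w_0/q'}\leq q'/2 .
\]
With probability at least $1/2-h4^{-h}>0$, there are fewer than $q'$ such sets and the event in Lemma~\ref{lem:select}(iv) holds for all $t$. Fix such a colouring. As lists with target $t$, take the vertices of each $P^*$ that have the colour of $t$, and one vertex of that colour from each short list that has one. This proves (1).\vsp

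The left probes need more care, because the stem of a flower of one root may be another root. Call the active vertices of $Y_{i_1}\cup\cdots\cup Y_{i_h}$ that are open for $j$ \textit{good}. For a good vertex $p$, a \textit{$p$-set} is a saturated, non-foreign set with $p$ as a centre. By regularity there are at most $K$ of these, and all are native for the class of $p$.

As $p$ is open, a $p$-set is not alive. Its centres are active, so its core has an active vertex in the part of $p$. Fix one such vertex for each $p$-set, and call these the \textit{spares} of $p$. A $p$-set is \textit{rich} if its core contains at least $D^{0.9}$ good $B_j$-neighbours of $p$.

A \textit{minor stem} of $p$ is the stem of a flower of $p$ of order at most $\Delta D^{1/20}+1$. By tameness, $p$ has at most $D^{1/2}$ minor stems. If the flower of $p$ from a set $I$ has a stem that is not minor, then that stem is a centre of $I$.

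Let $L(p)$ consist of $p$, its short lists, its flowers of order less than $w_1$, and its spares. This set lies in the class of $p$ and has at most $D^{1/8}$ vertices. Put $L(v)=\{v\}$ for all other $v$. Each vertex lies in $O(\log^{81}m)$ of the sets $L(v)$.\vsp

(2) \textit{There are at least $m$ blocks $e$ of good vertices, with the chosen placement, that have the following properties.}
\begin{itemize}
\item \textit{No vertex of $e$ is a minor stem of another. If $p\in e$ and the core of a $p$-set contains a $B_j$-neighbour of $p$ in $e$, then that set is rich.}
\item \textit{For each $p\in e$, each rich $p$-set $I$ and each colour $c\in[q]$, there is a good $B_j$-neighbour $g\in I^\circ$ of $p$ that is not a minor stem of $p$. We call $g$ a guard of $p$, of colour $c$. The guards are distinct and lie outside $e$.}
\item \textit{Let $v$ range over $e$ and the guards. The sets $L(v)$ are pairwise disjoint, and the cells meeting them form a stable set. The only edges of $B_j$ among them are the edges of $e$ and those joining a vertex of $e$ to its guards.}
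\end{itemize}

We choose the guards of all good vertices in $Kq$ rounds, one guard per vertex per round. We maintain sets $L'(v)$, initially equal to $L(v)$, and when $g$ becomes a guard of $p$ we add $L(g)$ to $L'(p)$. Degrees in $B_j$ are bounded, so $L'$ always satisfies the hypotheses of (B4).

At the start of a round, at most $D^{1/2}m$ blocks are not $L'$-clean. So at most $hD^{-0.3}m$ vertices lie in more than $D^{0.8}$ such blocks. These vertices are \textit{discarded}: they receive no more guards, but may still serve as guards. Every other good vertex $p$ that needs a guard in a rich set has at least $D^{0.9}-hD^{0.8}-D^{1/2}>0$ candidates that are not minor stems and whose block with $p$ is $L'$-clean. Choose one. By cleanliness, $L(g)$ is disjoint from the previous set $L'(p)$, no cell meeting one is equal or adjacent to a cell meeting the other, and $pg$ is the only edge between them.

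By (B3), at least $D^{0.99}m$ blocks with the chosen placement consist of good vertices. Remove those that are not clean for the final $L'$, those containing a discarded vertex, and those violating the first property. By (B1) and (B4), the number removed is at most
\[
\big(D^{1/2}+KqhD^{0.71}+hD^{1/2}+hKD^{0.9}\big)m .
\]
At least $m$ blocks remain, and cleanliness gives the other properties. This proves (2).\vsp

(3) \textit{Each block in {\rm(2)} supports a left probe, satisfying {\rm(P1)}, with fewer than $q$ loose sets at each root. Every other set at a root is trapped or contains a list for every target.}\vsp

Let $R$ be the set of roots. Let $F$ consist of the roots, their short lists, their guards, and the spares of these guards. Then $|F|\leq w_1/10$, and by (2) the cells meeting $F$ form a stable set. We form $\mathscr{P}$ from the flowers of the roots, with the following changes.

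Suppose that the flower $P$ of a long set $I$ at a root $z$ has its stem $p$ in $F$. By (2), $p$ is a root or a guard of $z$, and it is not a minor stem of $z$. So $p$ is a centre of $I$. Moreover $|P|<D^2$, so $I$ is not foreign. There are three possibilities.
\begin{itemize}
\item $I$ is not saturated. We replace $P$ by the reserve of $I$, whose stem is outside $W_j$.
\item $I$ is a $p$-set and $p$ is a root. Then $I$ is rich, by (2), so it contains a guard of every colour. We omit $P$ and use these guards.
\item $I$ is a $p$-set and $p$ is a guard, of colour $c$ say. Then $I$ contains a spare of $p$. We use this spare for the colour $c$, and keep $P$ for all other colours.
\end{itemize}
At most $h(K+1)D^{12}$ reserves are used. No member of $\mathscr{P}$ has its stem in $R$, and $(*)$ follows from (2). So Lemma~\ref{lem:select} applies.

Give each spare of a guard the colour of that guard. By (2) and Lemma~\ref{lem:select}(iii), the guards and their spares lie outside the short lists and the sets $P^*$. Colour the vertices of those lists and sets at random with $q$ colours. The expected number of loose sets at a root $z$ is at most
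\[
\phi_q(z)+Kw_0^6qe^{-w_0/q}\leq q/2 .
\]
Different roots have disjoint short lists. So with probability at least $2^{-h}$, every root has fewer than $q$ loose sets. Since $2^{-h}>4^{-h}$, we can fix such a colouring for which the event in Lemma~\ref{lem:select}(iv) also holds.

For a target of colour $c$, take the following lists: the vertices of colour $c$ in each $P^*$ whose stem, if any, is not a guard of colour $c$; one vertex of colour $c$ from each short list that has one; and, as singletons, the guards and spares of colour $c$ used above. By (2), $F\setminus R$ is stable. By Lemma~\ref{lem:select}(iii), its only edges to the sets $P^*$ join a guard to a set $P^*$ that is not used for the colour of that guard. So the union of the lists is stable, and the rest of (P1) follows from Lemma~\ref{lem:select}(i) and (ii). This proves (3).\vsp

The probes from (1) and (3) satisfy (P5), by (B1). Their roots and lists lie in the classes of $\Gamma_j$ and of the sets $\Gamma_{i_t}$. The set $C(j)$ is disjoint from every $C(i_t)$, and two of the sets $C(i_t)$ share only $j$, which belongs to every $\Gamma_{i_t}$. So (P4) holds, and the family is admissible.

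Take the two probes provided by Lemma~\ref{lem:probe}. By \eqref{eq:use}, (1) and (3), every pair of a left root $z$ and a right root $x$ lies in a loose set at $z$ or in a loose set of the right probe. The right roots induce $J'$, and $\chi(J')=q$. So the fewer than $q$ loose sets at $z$, being stable, miss some right root $x$. Consequently, every left root lies in a loose set of the right probe. But there are fewer than $q'$ such sets, while the left roots induce $Z'$ and $\chi(Z')=q'$. This contradiction proves Lemma~\ref{lem:b}.
\end{proof}

\begin{proof}[{\rm\textbf{Proof of Theorem~\ref{thm:lower}.}}]
The graph $H$ is triangle-free and has at most $(1+\eps)rm$ vertices. If it had a cover of size at most $(2-\eps)rm$, then one of the cases of Lemma~\ref{lem:cases} would hold, contrary to Lemmas~\ref{lem:a} and \ref{lem:b}.
\end{proof}

\end{document}
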